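\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\lamp}{\operatorname{lamp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The $K$-theory of $\ell^p$ group algebras depends on $p$]{The $K$-theory of reduced $\ell^p$ group algebras depends on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the $K$-theory of the reduced $\ell^p$ operator algebra $B^p_r(G)$ of a discrete group can depend on $p\in(1,\infty)$. We construct a two-generator group $G$ such that, for every $p\neq2$, the canonical trace has different ranges on $K_0(B^p_r(G))$ and $K_0(C^*_r(G))$. Infinitely many different ranges occur as $p$ varies in $(1,2)$.

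We deduce that the ordered $K_0$ group of $B^p_r(G*\Z)$, with its order unit, is isomorphic to that of $C^*_r(G*\Z)$ only for $p=2$. The main tool is a rigidity theorem for traces of idempotents over abelian extensions of graphical small cancellation groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $C^*$-algebras of higher index theory have natural analogues on $\ell^p$ spaces. Although the spectrum of an operator may change with $p$, the $K$-groups of these algebras have been found to be independent of $p$ in many cases. Chung and Li \cite{CL} proved this for the ordered $K_0$ groups of $\ell^p$ uniform Roe algebras of locally finite groups and of non-amenable spaces of asymptotic dimension one, and they asked whether it persists in finite asymptotic dimension. Further positive results, for Roe algebras, crossed products and groupoids, can be found in \cite{AOP,Chung,WXYZ,ZZ}. We consider the equivariant form of the problem, which concerns the following algebras.

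\begin{defn}
Let $G$ be a discrete group and let $p\in[1,\infty)$. The reduced $\ell^p$ group algebra $B^p_r(G)$ is the norm closure of $\C G$ acting on $\ell^p(G)$ by convolution. Its canonical trace is $\tau_G(f)=f(1)$, extended to matrices by summing over the diagonal. We write
\[ T_p(G)=(\tau_G)_*\bigl(K_0(B^p_r(G))\bigr). \]
\end{defn}

The algebra $B^p_r(G)$ is also denoted by $F^p_\lambda(G)$ or $PF_p(G)$. It is $\ell^1(G)$ for $p=1$ and $C^*_r(G)$ for $p=2$. For countable $G$ it lies in the $\ell^p$ uniform Roe algebra of $G$, and for $p>1$ it has the same $K$-theory as the equivariant $\ell^p$ Roe algebra \cite[Section 2.2]{CN}.

The problem of whether $K_*(B^p_r(G))$ depends on $p$ goes back to Phillips \cite{Phil}. Liao and Yu \cite{LY} proved independence for a class of groups which includes the hyperbolic groups, and all earlier results for groups that we know of point in the same direction. One reason for the interest in the problem is that assembly maps can be more accessible away from $p=2$, as in Lafforgue's work \cite{Laf} on $p=1$. Independence of $p$ would carry such results over to $C^*_r(G)$. We show that it fails.

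\begin{thmx}[see Theorem \ref{thm:main}]
There exist a two-generator group $G$, exponents $1<p_1<p_2<\cdots$ converging to $2$, and irrational numbers $\alpha_1,\alpha_2,\ldots$ such that
\[ \alpha_j\notin T_p(G)\ \text{ for }1\le p\le p_j,\qquad \alpha_j\in T_p(G)\ \text{ for }p_{j+1}\le p\le2. \]
In particular, the groups $T_{p_j}(G)$ are pairwise distinct, and $T_p(G)\neq T_2(G)$ for every $p\in[1,\infty)\setminus\{2\}$.
\end{thmx}

Liao and Yu compare different exponents through the completion $B^{p,*}_r(G)$ of $\C G$ in the maximum of the $B^p_r(G)$ norms of $f$ and $f^*$. This algebra maps to $B^p_r(G)$ and, by interpolation, to $C^*_r(G)$.

\begin{corx}[see Corollary \ref{cor:comparison}]
For this group $G$, the map $K_0(B^{p,*}_r(G))\to K_0(C^*_r(G))$ is not surjective for any $p\neq2$.
\end{corx}

After adding a free generator, the dependence on $p$ is visible in the abstract invariant considered in \cite{CL}, without reference to a trace or a comparison map.

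\begin{thmx}[see Theorem \ref{thm:ordered}]
Let $\Pi=G*\Z$. For every $p\in[1,\infty)\setminus\{2\}$,
\[ (K_0(B^p_r(\Pi)),K_0(B^p_r(\Pi))^+,[1]_0)\not\cong(K_0(C^*_r(\Pi)),K_0(C^*_r(\Pi))^+,[1]_0). \]
\end{thmx}

The closest earlier work is the recent counterexample to the Baum--Connes conjecture by OpenAI \cite{OAI}, a projection of irrational trace in a reduced group $C^*$-algebra; see also Yu \cite{Yu}. We claim no priority for the existence of such projections, and their persistence for $p$ near $2$ is a matter of interpolation (cf. \cite{LY}). What is new is the obstruction. For smaller $p$ we exclude \emph{every} idempotent with the given trace, in matrices of any size. Since this requires particular features of the group, we give the construction in full and do not use \cite{OAI} or \cite{Yu}.

In Section 2, we introduce a class of extensions of graphical small cancellation groups. The regular representation of such an extension decomposes into twisted representations on the Cayley graph of the quotient. Each of these has a prescribed holonomy around the defining graphs.

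In Section 3, we take the defining graphs to be expanders, and we choose the holonomy so that their Kazhdan projections assemble to an idempotent in $B^p_r(G)$ for $p$ near $2$. This combines ideas of Gromov \cite{Gromov}, Higson--Lafforgue--Skandalis \cite{HLS} and Osajda \cite{Osajda} with the use of lamplighter groups to produce irrational dimensions, as in \cite{Austin}.

In Section 4, we prove that when $p$ is further from $2$, the trace of an idempotent cannot detect the holonomy around a large expander (Theorem \ref{thm:rigid}). We first show that a spectral gap survives every change of this holonomy. We then show that the trace is constant along a heat flow which randomizes the holonomy.

In Section 5, we deduce the main results by a diagonal argument. Our groups contain expanders, so they have infinite asymptotic dimension and do not bear on the question of \cite{CL} in its stated generality. We leave the following question open.

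\begin{que}
Is there a group $G$ for which the groups $T_p(G)$, $1\le p\le2$, are all distinct? Is there an exact group for which they are not all equal?
\end{que}

We write $\|\cdot\|_{p,G}$ for the operator norm on $M_k(B^p_r(G))$. For a matrix $f$ over a group ring, $|f|$ is the sum of the absolute values of all its coefficients.

\section{Extensions of graphical small cancellation groups}

In this section, we describe the groups that we use and their representations.

\subsection{Cells}

Let $S$ be a countable set. A labelled graph is a finite connected graph whose edges are oriented and labelled by elements of $S$, in such a way that reduced paths read reduced words.

\begin{defn}
A small cancellation system is a finite or infinite sequence of bipartite labelled graphs $\Theta_n$, none of them a tree, with integer parameters $g_n\ge400$, $g_{n+1}\ge g_n+20$, such that
\begin{enumerate}[(i)]
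\item the girth of $\Theta_n$ is at least $g_n$;
\item a reduced word of length at least $g_n/20$ which is read in $\Theta_n$ is read along only one path in $\bigsqcup_m\Theta_m$.
\end{enumerate}
\end{defn}

Let $\Gamma$ be the quotient of the free group $F(S)$ by the labels of all closed paths in the $\Theta_n$. Let $Y$ be its Cayley graph, with edges $v\to vs$. Note that $Y$ is bipartite. A \emph{cell of type $n$} is the image $C$ of a label-preserving map $\Theta_n\to Y$, and we put $g(C)=g_n$. Let $C_1(Y)$ be the group of integral $1$-chains, and let $Z(Y)$ and $Z(C)$ be the groups of $1$-cycles.

We use the following standard facts on graphical $C'(1/6)$ presentations; see \cite{Ollivier}, \cite{Gruber} and \cite[Section 2]{GS}. The last one is Strebel's classification of geodesic bigons \cite{Strebel}.
\begin{enumerate}[(S1)]
\item Every label-preserving map $\Theta_n\to Y$ is an isometric embedding with convex image. Hence $\Gamma$ acts freely and transitively on the cells of type $n$, and distinct cells $C,C'$ share no reduced path of length at least $\min(g(C),g(C'))/20$.
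\item Every nontrivial reduced closed path contains more than half of a simple cycle in some cell. Hence a closed path of length $l$ can be contracted using at most $l$ such cycles, each of length less than $2l$. If $S$ and the system are finite, then $\Gamma$ is hyperbolic.
\item The presentation given by free bases of the groups $\pi_1(\Theta_n)$ is aspherical. Hence $Z(Y)=\bigoplus_CZ(C)$.
\item Two distinct geodesics which meet exactly in their common endpoints bound a ladder. This is a sequence of \emph{faces}, each a simple cycle in a cell. A face consists of one \emph{side} on each geodesic and two \emph{rungs}. Consecutive faces lie in distinct cells and share a rung, and the two extreme rungs are trivial.
\end{enumerate}
A side is a geodesic, so its length is at most half the length of its face. By (S1), each side of a face in $C$ therefore has length greater than $2g(C)/5$.

\begin{lem}\label{lem:forest}
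There are pairwise disjoint sets of vertices $V_C\subseteq C$, one for each cell, such that removing from $Y$ the edges of each $C$ with both endpoints in $V_C$ leaves a forest.
\end{lem}

\begin{proof}
Choose a spanning tree of $Y$ in which the path $\gamma_v$ from each vertex $v$ to $1$ is a geodesic. Let $V_C$ be the set of $v$ such that $\gamma_v$ begins with at least $g(C)/5$ edges of $C$. These sets are disjoint by (S1).

Let $vw$ be an edge outside the tree, with $w$ closer to $1$. Apply (S4) to $\gamma_v$ and to the edge $vw$ followed by $\gamma_w$, up to their first meeting after $v$. If the first face lies in $C$, then $vw$ is an edge of $C$ and $v,w\in V_C$.
\end{proof}

\subsection{Codes and extensions}

Let $L$ be a countable elementary abelian $2$-group, and let $A=\bigoplus_\Gamma L$ with the left translation action of $\Gamma$.

\begin{defn}
A code on a labelled graph $\Theta$ assigns to each edge $e$ a function $c_e$ from the vertices of $\Theta$ to $L$.
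\end{defn}

Suppose that each $\Theta_n$ has a code, and transport the codes to the cells. By (S3), there is a $\Gamma$-equivariant homomorphism $\omega:Z(Y)\to A$ such that $\omega(z)=\sum_{e\in C}z(e)c_e$ for $z\in Z(C)$.

Let $E=L*F(S)$. A word $w\in E$ describes a walk in $Y$ starting at $1$. A letter of $S^{\pm1}$ moves the walker along an edge, and a letter of $L$ is added to the coordinate of $A$ at the current vertex. Let $\bar w\in\Gamma$ be the endpoint, $[w]\in C_1(Y)$ the chain traversed, and $\lamp(w)\in A$ the accumulated element. The \emph{length} of an element of $M_k(\C E)$ is the largest number of letters of $S^{\pm1}$ in a word of its support.

On $\{w:\bar w=1\}$, the map $w\mapsto\lamp(w)-\omega[w]$ is an equivariant homomorphism onto $A$. Therefore
\begin{equation}\label{eq:G}
G=E/\{w:\bar w=1,\ \lamp(w)=\omega[w]\}
\end{equation}
is an extension $1\to A\to G\to\Gamma\to1$.

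For characters $x$ of $A$ and $\sigma$ of $C_1(Y)$, define a representation of $E$ on $\ell^p(\Gamma)$ by
\[ (\pi_{x,\sigma}(w)\xi)(v)=x(v\cdot\lamp(w))\,\sigma(v\cdot[w])\,\xi(v\bar w). \]
If $\sigma$ and $\sigma'$ agree on all cycles of a subgraph, then on that subgraph they differ by the coboundary of a unimodular function. We refer to conjugation by this function as a \emph{change of gauge}. For each $x$, extend $x\circ\omega$ to a character $\sigma_x$ of $C_1(Y)$ and put $\pi_x=\pi_{x,\sigma_x}$. This representation factors through $G$, and it is the one induced from $x$.

For $f\in\C G$ and $v\in\Gamma$, let $m_v(f)$ be the $C^*_r(G)$ norm of the restriction of $f$ to the coset of $A$ over $v$.

\begin{lem}\label{lem:reps}
Let $f\in\C G$ and $p\in[1,2]$.
\begin{enumerate}[(i)]
\item $\tau_G(f)=\int_{\widehat A}\pi_x(f)(1,1)\,dx$, and $\|f\|_{2,G}\le\sup_x\|\pi_x(f)\|_{B(\ell^2)}$.
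\item $\|\pi_x(f)\|_{B(\ell^p)}\le\|f\|_{p,G}$, and likewise for matrices. In particular, $|\pi_x(f)(v,w)|\le m_{v^{-1}w}(f)$.
\item If $1/p\ge1/2+1/\nu$, then $\bigl(\sum_vm_v(f)^\nu\bigr)^{1/\nu}\le\|f\|_{p,G}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The formula follows from \eqref{eq:G}. The inequality follows from $\|f\|_{2,G}=\lim_m\tau_G((f^*f)^m)^{1/2m}$.

(ii) Realize $\pi_x$ by right translation on the functions $\xi:G\to\C$ with $\xi(ah)=x(a)\xi(h)$ for $a\in A$. Let $\Sigma$ be a transversal of $A$, and let $\xi$ be supported on finitely many cosets. For a large enough finite subgroup $H\le A$, the right regular action of $f$ takes $1_{H\Sigma}\xi$ to $1_{H\Sigma}\pi_x(f)\xi$. This gives the inequality.

(iii) We may assume that $1/p=1/2+1/\nu$. Write $f=\sum_v\tilde vf_v$, where $\tilde v$ lifts $v$ and the $f_v$ are supported in a finite subgroup $H\le A$. Choose characters $x_v$ of $H$ with $|f_v*x_v|\equiv m_v(f)$. Let $\xi=\sum_v\zeta_vt_vx_v\in\ell^p(H)$, where $t_v=m_v(f)^{\nu/2}$ and the $\zeta_v$ are independent standard complex Gaussian variables. Taking expectations in $\sum_v\|f_v*\xi\|_p^p\le\|f\|_{p,G}^p\|\xi\|_p^p$ gives
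\[ \sum_vt_v^pm_v(f)^p\le\|f\|_{p,G}^p\Bigl(\sum_vt_v^2\Bigr)^{p/2}. \]
Both sums equal $\sum_vm_v(f)^\nu$, and the claim follows.
\end{proof}

Part (iii) has no analogue for $p=2$, and it is the source of the dependence on $p$.

\section{Idempotents from labelled expanders}

In this section, we construct the defining graphs and the idempotents that they produce. Fix $\nu\ge2$. Let $d$ be an integer such that $d-1$ is a prime congruent to $1$ modulo $4$. Let $q$ be the least power of $2$ with $q\ge d^{2\nu+44}$. Choose $I\subseteq\F_q$ with $|I|=d$, and put
\[ S_\nu=I\times\F_q,\qquad\lambda_i(y_0,y_1)=y_0+iy_1\quad(i\in I,\ (y_0,y_1)\in\F_q^2). \]
Let $L_\nu$ be the group with dual $\widehat{L_\nu}=\F_2^2\times\F_q^2$, and let $\mathrm{out}$ and $\mathrm{in}$ be two distinct nonzero elements of $\F_2^2$.

A \emph{configuration} is a function $x$ from the vertices of a graph to $\widehat{L_\nu}$. An edge $v\to w$ is \emph{open} if it has a label $(i,t)\in S_\nu$ and
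\[ x(v)\in\{\mathrm{out}\}\times\lambda_i^{-1}(t),\qquad x(w)\in\{\mathrm{in}\}\times\lambda_i^{-1}(t). \]
In a labelled graph or a Cayley graph, each vertex meets at most $d$ open edges.

\begin{defn}
A labelled graph is $r$-thin if the following holds. Whenever $W_l$ is a set of at most $d^{\nu l}$ reduced words of length $l$, for $1\le l\le r$, the union of all paths with label in $\bigcup_lW_l$ is a forest.
\end{defn}

\begin{prop}\label{prop:graphs}
Suppose that $d$ is large enough in terms of $\nu$. Let $r\in\mathbb N$. Consider a finite small cancellation system in which each graph either has at most one edge labelled by $S_\nu$ or was produced by this proposition. The system can be extended by a $d$-regular graph $\Theta$ labelled by $S_\nu$, with arbitrarily large parameter $g$, such that:
\begin{enumerate}[(i)]
\item $\Theta$ is $r$-thin.
\item Apart from the simple eigenvalues $\pm d$, the adjacency matrix of $\Theta$ has spectrum in $[-d/2,d/2]$.
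\item There is a configuration $x_*$ for which all edges of $\Theta$ are open.
\item There are $L_\nu$-valued codes $c^0,c^1$ with the following property. For every configuration $x$ and $\epsilon\in\{0,1\}$ with $(x,\epsilon)\ne(x_*,1)$, the adjacency matrix of the open edges, with signs $x(c^\epsilon_e)$, has $\ell^2$ operator norm at most $d/4$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Lemma 3.3]{BL}, for each $\eta>0$ there is $\eps(\eta)\in(0,1)$, independent of $d$, with the following property. If the rows and columns of a real matrix $M$ have $\ell^1$ norm at most $2d$, and
\begin{equation}\label{eq:disc}
|\langle M1_V,1_U\rangle|\le\eps(\eta)\,d\max(|U|,|V|)\quad\text{for all }U,V,
\end{equation}
then $\|M\|\le\eta d$. Indeed, the left side is also at most $2d\min(|U|,|V|)$, and hence at most $d\sqrt{2\eps(\eta)|U||V|}$. Put $\eps_1=\eps(1/4)$ and $\eps_2=\eps(\eps_1/4)$.

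\emph{Step 1: a random cover.}
By \cite{LPS}, there are connected bipartite $d$-regular graphs $X$ of arbitrarily large girth $g$ such that $|X|\le d^g$ and all eigenvalues other than $\pm d$ have modulus at most $2\sqrt d$. Orient the edges from left to right, and partition them into perfect matchings indexed by $I$. We call this index the type of an edge.

For each edge $e:v\to w$ of type $i$, choose independently and uniformly a permutation $\rho_e$ of $\F_q^2$ preserving $\lambda_i$. Let $\Theta$ have vertex set $X\times\F_q^2$ and edges $(v,y)\to(w,\rho_ey)$ labelled $(i,\lambda_i(y))$. We call $y$ the colour of $(v,y)$. The graph $\Theta$ covers $X$, so its girth is at least $g$. For (iii), take $x_*(v,y)=(\mathrm{out},y)$ on the left and $x_*(v,y)=(\mathrm{in},y)$ on the right.

After crossing an edge whose permutation has not yet been revealed, the colour is uniform on a line $\lambda_i^{-1}(t)$. The label of any given other edge at the new vertex is then uniform among $q$ possibilities.

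\emph{Step 2: the earlier graphs.}
Let $\Theta'$ be an earlier graph produced in this way, with parameter $g'$, and let $N=\lceil g'/20\rceil\ge20$. For each reduced path of length $N$ in $X$, call it a bad event that some lift reads a word occurring in $\Theta'$. At most $|\Theta'|\le q^2d^{20N}$ such words have the required types. So the probability of this event is at most $q^4d^{20N}q^{1-N}\le d^{-3N}$. Give it weight $(2d^{-3})^N$.

The bad events involving a given edge of $X$ have total weight at most $\sum_{N\ge20}2N(2d^{-2})^N\le1/(2d)$. Hence the product of $(1-\text{weight})$ over those involving one of $l$ given edges is at least $e^{-l/d}$. The Lov\'asz local lemma, in the form \cite[Theorem 1.1]{HSS}, shows that with positive probability no bad event occurs. It also shows that conditioning on this multiplies the probability of any event depending on $l$ edges by at most $e^{l/d}\le2^l$.

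We condition in this way, and show that the properties in Steps 3--5 fail with probability tending to $0$ as $g\to\infty$.

\emph{Step 3: repeated words in $\Theta$.}
Let $N=\lceil g/20\rceil$. Suppose that two distinct reduced paths of length $N$ have the same label, and let $v_0\cdots v_N$ and $v_0'\cdots v_N'$ be their projections to $X$. Two consecutive labels determine the colour between them, so $v_0\neq v_0'$. Thus $v_l$ and $v'_l$ are distinct and on the same side of $X$, for every $l$.

The two projections meet in at most one segment, and one of them reaches every common edge strictly before the other. This is clear if they traverse the segment in the same direction. Otherwise $v_l=v'_{m-l}$ on an interval of indices, where $m$ is even, and this interval cannot contain $m/2$.

Reveal the permutations along both paths, one step at a time. One of the paths always crosses an unrevealed edge. So, for given projections and initial colours, the labels agree with unconditional probability at most $q^{1-N}$. The conditional probability of a repetition is therefore at most $|X|^2q^4d^N4^Nq^{1-N}\le q^5(4d^{41}/q)^N$, which tends to $0$. With Step 2, this gives the small cancellation condition.

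\emph{Step 4: thinness.}
The number of choices for $(W_l)_{l\le r}$ in the alphabet $S_\nu$ does not depend on $X$, so we fix one. Call a path heavy if its label lies in $\bigcup_lW_l$. If the heavy paths cover a cycle, then they cover a reduced path $\gamma$ of length $N=\lfloor g/4\rfloor$. For large $g$, the $r$-neighbourhood of $\gamma$ is a tree which projects injectively to $X$. Apply the Vitali covering lemma to the intersections of the heavy paths with $\gamma$. This gives vertex-disjoint heavy paths meeting $\gamma$, of total length $K\ge N/3$.

Fix the projections to $X$ of $\gamma$ and of these paths, as well as the labels of the heavy paths. Root the tree at the start of $\gamma$, and give the root a uniformly random colour. Each heavy path has a descending subpath of at least half its length. The edges of all these subpaths have distinct upper endpoints. Revealing colours from the root downwards shows that the prescribed labels have unconditional probability at most $q^{-K/2}$.

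There are at most $2^{N+1}$ choices for one vertex of $\gamma$ on each heavy path, and at most $2^K$ choices for their lengths. There are at most $(2d)^l$ reduced paths of length $l$ through a given vertex. Including the factor $2^{N+K}$ from the conditioning, the probability of failure is at most
\[ |X|d^Nq^2\,2^{2N+1}\sum_{K\ge N/3}\bigl(8d^{1+\nu}q^{-1/2}\bigr)^K. \]
Since $|X|\le d^{4N+4}$ and $d^{1+\nu}q^{-1/2}\le d^{-21}$, this is $O((8d^{-2})^N)$.

\emph{Step 5: the spectrum.}
Let $M$ be the left-right adjacency matrix of $\Theta$, and let $J$ be the matrix of the same size with all entries $2d/|\Theta|$. The unconditional expectation of $M$ is $\bar M=\sum_iM_i\otimes P_i$. Here $M_i$ is the matching of type $i$ in $X$, and $P_i$ is the orthogonal projection onto the functions of $\lambda_i$. The $P_i$ are mutually orthogonal on functions of mean zero, so $\|\bar M-J\|\le2\sqrt d$.

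We verify \eqref{eq:disc} for $M-\bar M$ with constant $\eps_2$. Let $N=\max(|U|,|V|)$. Suppose first that $N<|X|/q$. The adjacency matrix of $X$ between the projections of $U$ and $V$ has norm at most $2\sqrt d+2d/q\le3\sqrt d$. The same bound holds for the corresponding parts of $M$ and $\bar M$, which suffices for large $d$.

Suppose next that $N\ge|X|/q$. Then $\langle M1_V,1_U\rangle$ is a sum of independent hypergeometric variables with at most $dN$ draws in total, and it depends on at most $dN$ edges. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the conditional probability that \eqref{eq:disc} fails is at most $2e^N\exp(-2\eps_2^2dN)$. There are at most $(eq^3)^{2N}$ such pairs $(U,V)$. As $\log q=O(\log d)$, the sum over $N\ge|X|/q$ tends to $0$ if $d$ is large.

We now fix $\Theta$ with all these properties. Then $\|M-J\|\le\eps_1d/2$, which gives (ii) and shows that $\Theta$ is connected.

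\emph{Step 6: the codes.}
Choose the $c^0_e$ independently and uniformly among all $L_\nu$-valued functions on $\Theta$. Choose the $c^1_e$ independently and uniformly in the kernel of $x_*$. The zero configuration has no open edges. For any other $x$ with $(x,\epsilon)\ne(x_*,1)$, the $x(c_e^\epsilon)$ are independent uniform signs.

We verify \eqref{eq:disc} for the signed matrices, with constant $\eps_1$. If $N\le\eps_1|\Theta|/4$, then Step 5 shows that there are at most $\eps_1dN$ edges between $U$ and $V$. Otherwise the probability of failure is at most $2\exp(-\eps_1^3d|\Theta|/8)$. There are at most $(8q^2)^{|\Theta|}$ triples $(x,U,V)$, so suitable codes exist if $d$ is large.
\end{proof}

For each $\nu$ we fix such a $d$.

\begin{prop}\label{prop:exist}
There is $p^*(\nu)\in(1,2)$ with the following property. Consider a small cancellation system with codes, where $S_\nu\subseteq S$ and $L_\nu\le L$. Suppose that, for $n$ in a set $\mathcal N$, the graph $\Theta_n$ comes from Proposition \ref{prop:graphs} and has the code $c^{\epsilon_n}$. Suppose that every other graph has at most one edge labelled by $S_\nu$. Then for $p^*(\nu)\le p\le2$, the algebra $B^p_r(G)$ contains an idempotent of trace
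\[ \alpha=\sum_{n\in\mathcal N}2\epsilon_n(4q^2)^{-|\Theta_n|}. \]
\end{prop}

\begin{proof}
For $s=(i,t)\in S_\nu$, let $e_s,e'_s\in\C L_\nu$ be the projections corresponding to $\{\mathrm{out}\}\times\lambda_i^{-1}(t)$ and $\{\mathrm{in}\}\times\lambda_i^{-1}(t)$. These sets are cosets of subgroups, so $|e_s|=|e_s'|=1$. Put
\[ h=\frac1d\sum_{s\in S_\nu}\bigl(e_s\,s\,e_s'+e_s'\,s^{-1}e_s\bigr),\qquad\text{so that }|h|\le2q. \]
A character $x$ of $A$ restricts to a configuration on $Y$. The operator $d\,\pi_x(h)$ is the adjacency operator of the open edges, twisted by $\sigma_x$. On a cell of type $n\in\mathcal N$, a change of gauge turns the twist into the signs $x(c_e^{\epsilon_n})$.

Call such a cell \emph{marked} if $\epsilon_n=1$ and $x$ restricts to $x_*$ on it. Each vertex meets at most $d$ open edges, so a marked cell is a connected component of the open subgraph. All its signs are $1$. By Proposition \ref{prop:graphs}(ii), the restriction of $\pi_x(h)^{2m}$ to a marked cell $C$ is within $4^{-m}$ of a projection, independent of $m$, with diagonal entries $2/|C|$.

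On the complement of the marked cells, use Lemma \ref{lem:forest}. A forest of degree at most $d$ has adjacency norm at most $2\sqrt d$. The remaining edges give a direct sum over the sets $V_C$, whose terms have norm at most $d/4$ by Proposition \ref{prop:graphs}(iv) and the hypothesis on the other graphs. So $\pi_x(h)$ has norm at most $2/\sqrt d+1/4\le1/2$ on this complement.

Lemma \ref{lem:reps}(i) now gives $\|h^{2m+2}-h^{2m}\|_{2,G}\le4^{-m}$. The vertex $1$ lies in $|\Theta_n|$ cells of type $n$, and each is marked with probability $\epsilon_n(4q^2)^{-|\Theta_n|}$. These events are disjoint, so $\tau_G(h^{2m})\to\alpha$. By the Riesz--Thorin theorem,
\[ \|h^{2m+2}-h^{2m}\|_{p,G}\le\bigl(2(2q)^{2m+2}\bigr)^{2/p-1}\,4^{-m(2-2/p)}. \]
If $(2q)^{2/p-1}<2^{2-2/p}$, then $h^{2m}$ converges in $B^p_r(G)$ to an idempotent of trace $\alpha$.
\end{proof}

\section{Rigidity of traces for $p$ away from $2$}

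In this section, we show that for smaller $p$ the trace of a given idempotent is insensitive to the code on a large thin graph. To discuss one idempotent in several groups at once, we use the polynomials
\begin{equation}\label{eq:Q}
Q_m(t)=t+\frac{2t-1}2\sum_{l=1}^m\binom{2l}l(t-t^2)^l,\qquad Q_m'(t)=(2m+1)\binom{2m}m(t-t^2)^m.
\end{equation}
If $\|a-a^2\|<1/4$ in a Banach algebra, then $Q_m(a)$ converges to an idempotent. The limit depends continuously on $a$, and it equals $a$ when $a$ is an idempotent.

Throughout the section, we fix $\nu\ge2$, a finite small cancellation system $\Theta_1,\ldots,\Theta_{n-1}$ with codes, and an element $a\in M_k(\C E)$. Put $b=a-a^2$, and let $r_0\ge1$ be a bound for the length of $b$.

\begin{thm}\label{thm:rigid}
There are $r$ and $g^*$ with the following property. Let $\Theta_n$ be an $r$-thin $d$-regular graph labelled by $S_\nu$ which extends the system, with $g_n\ge g^*$. Then there is a sequence of numbers $(\theta_m)$ such that, for every code on $\Theta_n$ and every $p\ge1$ with $1/p\ge1/2+1/\nu$, the group $G$ of the extended system satisfies
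\[ \|b\|_{p,G}\le\tfrac1{20}\quad\Longrightarrow\quad\tau_G(Q_m(a))-\theta_m\to0. \]
\end{thm}

We may assume that $S$ is finite. Indeed, deleting the letters outside $S_\nu$ which occur neither in $a$ nor in the graphs replaces $\Gamma$ by a free factor and $G$ by a subgroup. This changes neither norms nor traces.

Call the cells of type $n$ \emph{large} and the others \emph{small}. Let $g=g_n$, and let $\delta\ge1$ be an integer bounding the diameters of the small cells. Write $Z(Y)=Z'\oplus Z''$, where $Z'$ and $Z''$ are the sums of the $Z(C)$ over the small and the large cells respectively. By (S2), closed paths of length less than $g/2$ give elements of $Z'$.

We call $\pi=\pi_{x,\sigma}$ \emph{admissible} if $\sigma=x\circ\omega$ on $Z'$. Thus the holonomy around the large cells is arbitrary. From now on we assume that $1/p\ge1/2+1/\nu$ and $\|b\|_{p,G}\le1/20$. Operator norms are taken on $\ell^p$.

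\subsection{Stability of the spectral gap}

Let $N=\lceil2g/5\rceil$, so that both sides of a face in a large cell have length at least $N$. For a large cell $C$, let $\Omega_C$ be the set of vertices having a geodesic $\gamma$ to $1$ with $\gamma[0,N]\subseteq C$. Put $\Omega=\{1\}\cup\bigcup_C\Omega_C$. We estimate $\pi(b)$ separately near $\Omega$ and away from it.

\begin{lem}\label{lem:sep}
If $g\ge1000\delta(r+1)$, then $\{1\}$ and the sets $\Omega_C$ are at mutual distances greater than $r$.
\end{lem}

\begin{proof}
The assertion about $1$ is clear. We first prove the following claim.

\emph{Let $\gamma,\gamma'$ be geodesics from one vertex to $1$, with $\gamma[t,N-t]\subseteq C$ for a large cell $C$. If $t+\delta\le i\le g/10$, then $\gamma(i)=\gamma'(i)$ or $\gamma'[i+\delta,N]\subseteq C$.}

Suppose that $\gamma(i)\ne\gamma'(i)$. By (S4), $\gamma(i)$ lies on a side $\gamma[i_0,i_1]$ of a face in a cell $D$. If $D$ were small, this side would have length at most $\delta$, so it would lie in $C$, contrary to (S1). Thus $D$ is large and $i_1\ge N$. Then $D$ contains $\gamma[i,N-t]$, so $D=C$. The opposite side $\gamma'[i_0',i_1']$ has $i'_1\ge N$. The rung from $\gamma(i_0)$ to $\gamma'(i_0')$ is trivial or belongs to the preceding face, which lies in a small cell because $i_0<N$. Hence $i_0'\le i_0+\delta$, and the claim follows.

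Say that $v$ is $t$-near $C$ if it has a geodesic $\gamma$ to $1$ with $\gamma[t,N-t]\subseteq C$. If $t+\delta\le g/10$, then every neighbour $w$ of such a $v$ is $(t+3\delta)$-near $C$. This is clear if $w$ is further from $1$. Otherwise apply the claim with $i=t+\delta$ to a geodesic $\gamma'$ through $w$. In the first alternative, follow $\gamma'$ up to time $i$ and $\gamma$ afterwards.

Now let $v\in\Omega_{C'}$ be within distance $r$ of $\Omega_C$. Then $v$ is $3r\delta$-near $C$. Apply the claim, for all integers $i\in[g/100,g/10]$, to a geodesic $\gamma'$ from $v$ with $\gamma'[0,N]\subseteq C'$. Whichever alternatives occur, $C$ and $C'$ share a reduced path of length at least $g/20$. So $C=C'$.
\end{proof}

\begin{lem}\label{lem:core}
Suppose that $\Theta_n$ is $r$-thin and $g\ge1000\delta(r+1)$. If $f\in\C E$ has length $l\le r$ and $\pi$ is admissible, then
\[ \|1_\Omega\pi(f)1_\Omega\|\le(1+2l)\|f\|_{p,G}. \]
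\end{lem}

\begin{proof}
Let $\pi=\pi_{x,\sigma}$. Two paths of length at most $r$ with the same endpoints differ by an element of $Z'$. Hence
\begin{equation}\label{eq:phase}
\pi(f)(v,w)=(\sigma/\sigma_x)([v,w])\,\pi_x(f)(v,w),
\end{equation}
where $[v,w]$ is a geodesic. We may assume that $\|f\|_{p,G}=1$. By Lemma \ref{lem:sep}, it suffices to bound $M'=1_C\pi(f)1_C$ for a large cell $C$. The operator $M=1_C\pi_x(f)1_C$ has norm at most $1$, by Lemma \ref{lem:reps}(ii).

For $1\le i\le l$, let $W_i$ be the set of reduced words $u$ of length $i$ read in $\Theta_n$ with $m_{\bar u}(f)>d^{-i}$. Large cells are convex and have girth greater than $2r$, so distinct such words represent distinct elements of $\Gamma$. Lemma \ref{lem:reps}(iii) gives $|W_i|\le d^{\nu i}$.

Write $M=M_0+M_1$, where $M_0$ retains the diagonal and the entries $(v,w)$ for which the label of $[v,w]$ lies in $\bigcup_iW_i$. Decompose $M'=M_0'+M'_1$ in the same way. An entry of $M_1$ or $M_1'$ at distance $i$ has modulus at most $d^{-i}$, and each row or column has at most $d^i$ such entries. So $\|M_1\|,\|M_1'\|\le l$.

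By thinness, the paths $[v,w]$ occurring in $M_0$ lie in a forest. By \eqref{eq:phase}, a change of gauge on this forest takes $M_0$ to $M_0'$. Therefore $\|M'\|\le\|M_0\|+l\le1+2l$.
\end{proof}

\begin{lem}\label{lem:off}
There is $R$, independent of $\Theta_n$, of its code and of $p$, such that the following holds for all large enough $g$. If $\chi$ is the characteristic function of the $R$-neighbourhood of $\Omega$ and $\pi$ is admissible, then $\|(1-\chi)\pi(b)(1-\chi)\|\le1/10$.
\end{lem}

\begin{proof}
Choose $\eps>0$ with $2r_0\eps|b|\le1/20$. Let $\Gamma'$ be the hyperbolic group defined by $\Theta_1,\ldots,\Theta_{n-1}$. It acts amenably on its Gromov compactification \cite[Theorem 5.3.15]{BO}. So there is a continuous map $\mu$ from the compactification to the probability measures on a ball of some radius $R_0$ in $\Gamma'$, such that $\|s\mu(u)-\mu(su)\|_1\le\eps$ for $s\in S^{\pm1}$. Sequences at bounded distance have the same limits in the boundary. Hence there is $R_1$ such that $\|\mu(u)-\mu(u')\|_1\le\eps$ whenever $u$ has word length $R_1$ and $u'$ is within distance $2\delta+1$ of $u$. Put $R=R_1+r_0$. By (S2), for large $g$ the map $\Gamma'\to\Gamma$ is isometric on all the balls used below.

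Let $v$ be at distance greater than $R_1$ from $\Omega$. Choose a geodesic $\gamma_v$ from $v$ to $1$, and let $u_v\in\Gamma'$ be the label of $\gamma_v[0,R_1]$. Put $\mu_v=v\cdot\mu(u_v)$, a probability measure on $\Gamma$.

Let $v,w$ be two adjacent such vertices, with $w$ closer to $1$. Compare $\gamma_v$ with the edge $vw$ followed by $\gamma_w$. The vertex $\gamma_v(R_1)$ is common to both geodesics or lies on a side of a face. That face lies in a small cell, since otherwise the initial vertex of the side would belong to $\Omega$. Thus $\gamma_v(R_1)$ and $\gamma_w(R_1)$ are within distance $2\delta+1$, and $\|\mu_v-\mu_w\|_1\le2\eps$.

Let $T=(1-\chi)\pi(b)(1-\chi)$. For $y\in\Gamma$, put $\varphi_y(v)=\mu_v(y)$ on the support of $1-\chi$. Consider
\[ T'=\sum_y\varphi_y^{1-1/p}\,T\,\varphi_y^{1/p}\qquad(\text{with }0^0=0). \]
By H\"older's inequality, $\|T'\|$ is at most the supremum of the norms of the compressions of $\pi(b)$ to balls of radius $R_0$. All cycles in a ball of radius $R_0+r_0$ lie in $Z'$. After a change of gauge, these compressions are therefore compressions of $\pi_x(b)$. So $\|T'\|\le1/20$.

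The entry $T'(v,w)$ is $T(v,w)$ multiplied by $\sum_y\mu_v(y)^{1-1/p}\mu_w(y)^{1/p}$. This factor lies between $1-\|\mu_v-\mu_w\|_1$ and $1$. Hence $\|T-T'\|\le2r_0\eps|b|\le1/20$.
\end{proof}

As in Lafforgue's spectral radius arguments \cite{Laf}, the polynomial loss in Lemma \ref{lem:core} disappears on taking powers.

\begin{prop}\label{prop:gap}
There are $r$, $g^*$ and $c$ such that, if $\Theta_n$ is $r$-thin and $g\ge g^*$, then $\|\pi(b)^m\|\le c\,5^{-m}$ for all $m$ and all admissible $\pi$.
\end{prop}

\begin{proof}
Let $R$ and $\chi$ be as in Lemma \ref{lem:off}. Put $r=m_0r_0+2R$, where $m_0$ is chosen below, and take $g^*$ large enough for the preceding lemmas. We can write $\chi=\sum_u\pi(u)1_{\Omega_u}\pi(u)^{-1}$. Here $u$ runs over the words of $F(S)$ of length at most $R$, and $\Omega_u\subseteq\Omega$. Let $T=\pi(b)$. Applying Lemma \ref{lem:core} to the entries of the elements $u^{-1}b^mu'$ gives
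\[ \|\chi T^m\chi\|\le c_1(1+m)20^{-m}\qquad(0\le m\le m_0), \]
with $c_1$ independent of $m_0$.

Let $\chi'=1-\chi$. Insert $\chi+\chi'$ at each of the $m+1$ positions in $T^m$, and sort the terms by the first and last occurrences of $\chi$. This gives
\[ T^m=(\chi'T)^m\chi'+\sum_{i+l\le m}(\chi'T)^i\,\chi T^{m-i-l}\chi\,(T\chi')^l. \]
By Lemma \ref{lem:off}, both $(\chi'T)^i$ and $(T\chi')^i$ have norm at most $|b|10^{1-i}$ for $i\ge1$. Hence $\|T^{m_0}\|\le c_2(1+m_0)^310^{-m_0}$, where $c_2$ is independent of $m_0$, $\Theta_n$, the code, $p$ and $\pi$. Choose $m_0$ so that this is at most $5^{-m_0}$, and use submultiplicativity.
\end{proof}

\subsection{Invariance of the trace}

The next argument is an analytic form of the principle, familiar from the cyclic homology of group rings \cite{Burghelea}, that a trace arising from a Hochschild $1$-cocycle vanishes on idempotents.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
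Take $r$ and $g^*$ from Proposition \ref{prop:gap}. Implicit constants may now depend on $\Theta_n$, but not on $m$ or $t$.

For $z\in Z(Y)$, let $z_C$ be its component in $Z(C)$ and $z''$ its component in $Z''$. Give $Z''$ the quadratic form $\|z\|^2=\sum_C\sum_{e\in C}z_C(e)^2$. Every integral cycle is a sum of closed paths without cancellation. So (S2) gives $\sum_C\|z_C\|_1=O(\|z\|_1)$.

Fix a large cell $C_0$. By the Hahn--Banach theorem, for each edge $e$ of $C_0$ the functional $z\mapsto z_{C_0}(e)$ extends to a real $\ell^1$-bounded functional $\beta_e$ on $C_1(Y)$. Define
\[ \beta(z,\zeta)=\sum_{v\in\Gamma}\sum_{e\in C_0}z_{vC_0}(ve)\,\beta_e(v^{-1}\zeta)\qquad(z\in Z'',\ \zeta\in C_1(Y)). \]
This pairing is bi-additive and $\Gamma$-invariant. For $z\in Z(Y)$ it satisfies
\begin{equation}\label{eq:beta}
\beta(z'',z)=\|z''\|^2,\qquad|\beta(z'',\zeta)|=O(\|z\|_1\|\zeta\|_1).
\end{equation}

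For $t\ge0$, define a class function on $E$ by
\[ \phi_t(w)=\begin{cases}\exp(-t\|[w]''\|^2)&\text{if $w=1$ in $G$},\\0&\text{otherwise}.\end{cases} \]
Extend functions on $E$ to $M_k(\C E)$ by linearity and the matrix trace. Then $\phi_0=\tau_G$. The pointwise limit $\phi_\infty$ is the characteristic function of
\[ \{w:\bar w=1,\ [w]\in Z',\ \lamp(w)=\omega[w]\}. \]
This set does not depend on the code on $\Theta_n$. We put $\theta_m=\phi_\infty(Q_m(a))$.

The function $\exp(-t\|z\|^2)$ is positive definite on $Z''$, so it is an average of characters $\vartheta$ of $Z''$. For any such $\vartheta$, choose $\sigma$ with $\sigma(z)=x(\omega z)\vartheta(z'')$ on $Z(Y)$. Then $\pi_{x,\sigma}$ is admissible. The integral of $\pi_{x,\sigma}(w)(1,1)$ over $x$ is $\vartheta([w]'')$ if $w=1$ in $G$, and is $0$ otherwise. Consequently, for every character $\psi$ of $Z''$, the function $(\phi_t\psi)(w)=\phi_t(w)\psi([w]'')$ satisfies
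\begin{equation}\label{eq:avg}
|(\phi_t\psi)(f)|\le k\sup_{\pi\text{ admissible}}\|\pi(f)\|\qquad(f\in M_k(\C E)).
\end{equation}

Write $a=\sum_ua_uu$ with $a_u\in M_k(\C)$, and put $\phi_t^u(w)=\phi_t(w)\beta([w]'',[u])$. Suppose that $w=u_1\cdots u_l$ is trivial in $G$, and let $v_i\in\Gamma$ be the image of $u_1\cdots u_{i-1}$. Then $[w]=\sum_iv_i[u_i]$. The cyclic permutation $w_i=u_i\cdots u_lu_1\cdots u_{i-1}$ has $[w_i]=v_i^{-1}[w]$. By \eqref{eq:beta} and invariance,
\[ -\frac{d}{dt}\phi_t(w)=\phi_t(w)\beta([w]'',[w])=\sum_{i=1}^l\phi_t^{u_i}(w_i). \]
Multiplying by $\operatorname{tr}(a_{u_1}\cdots a_{u_l})$ and summing gives $-\frac d{dt}\phi_t(a^l)=l\sum_u\phi^u_t(a_uu\,a^{l-1})$. Therefore
\begin{equation}\label{eq:deriv}
-\frac d{dt}\phi_t(Q_m(a))=\sum_u\phi_t^u\bigl(a_uu\,Q_m'(a)\bigr).
\end{equation}

Fix $u$. For $y\in\mathbb R$, let $\psi_y$ be the character $\exp(iy\beta(\cdot,[u]))$ of $Z''$, and put $F(y)=(\phi_t\psi_y)(a_uu\,Q'_m(a))$. This is a finite exponential sum, whose frequencies are $O(m)$ by \eqref{eq:beta}. By \eqref{eq:Q}, \eqref{eq:avg} and Proposition \ref{prop:gap}, we have $\sup|F|=O(m(4/5)^m)$. Bernstein's inequality gives $|F'(0)|=O(m^2(4/5)^m)$. Since $F'(0)/i$ is the term of \eqref{eq:deriv} indexed by $u$, the derivative in \eqref{eq:deriv} is $O(m^2(4/5)^m)$, uniformly in $t$.

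Finally, $|\phi_t-\phi_\infty|\le e^{-t}$ pointwise, and $|Q_m(a)|$ grows at most exponentially. Integrating over $0\le t\le m^2$, we obtain
\[ |\tau_G(Q_m(a))-\theta_m|\le O(m^4(4/5)^m)+e^{-m^2}|Q_m(a)|\longrightarrow0.\qedhere \]
\end{proof}

\section{Dependence of the $K_0$ group on $p$}

In this section, we prove the results stated in the introduction.

\subsection{The range of the trace}

\begin{thm}\label{thm:main}
There exist a two-generator group $G$, exponents $1<p_1<p_2<\cdots$ converging to $2$, and irrational numbers $\alpha_j$ such that
\begin{enumerate}[(i)]
\item $\alpha_j\in T_p(G)$ for $p_{j+1}\le p\le2$;
\item $\alpha_j\notin T_p(G)$ for $1\le p\le p_j$.
\end{enumerate}
Moreover, $T_2(G)\not\subseteq T_p(G)$ for every $p\in[1,\infty)\setminus\{2\}$.
\end{thm}

\begin{proof}
Choose $p_1\in(1,2)$. Given $p_j$, define $\nu_j$ by $1/p_j=1/2+1/\nu_j$, and choose $p_{j+1}<2$ larger than $p^*(\nu_j)$ and $(p_j+2)/2$. Put
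\[ S=\{s_1,s_2\}\sqcup\bigsqcup_jS_{\nu_j},\qquad L=\bigoplus_jL_{\nu_j},\qquad E=L*F(S). \]
We construct a small cancellation system with codes, one graph at a time. Let $G_n$ be the group \eqref{eq:G} of the first $n$ graphs, an extension of $\Gamma_n$. Let $G$ be the group of the whole system.

Given the first $n$ graphs and $w\in E$, the word $w$ is trivial in $G$ if and only if it is trivial in $G_n$, provided that $g_{n+1}$ is large enough. Indeed, by (S2) we can make $\Gamma_n\to\Gamma$ injective on any prescribed finite set. We apply this to $\{1,\bar w\}$ and, if $\bar w=1$ in $\Gamma_n$, to the support of $\lamp(w)-\omega[w]$. Thus a lower bound on $g_{n+1}$ makes $G_n\to G$ injective on any prescribed finite set.

List the following countably many tasks in a sequence:
\begin{itemize}
\item the elements of $(S\setminus\{s_1,s_2\})\cup L$;
\item the pairs $(j,a)$, where $j\ge1$ and $a$ is a square matrix over $\mathbb Q(i)[E]$.
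\end{itemize}
We deal with the $n$-th task when choosing $\Theta_n$.

\emph{Generators.}
Suppose that the task is a generator $z$. For a very large $N$, let
\[ w=s_1s_2^{N+1}s_1s_2^{N+2}\cdots s_1s_2^{N+100}, \]
a word of even length. If $z\in S$, let $\Theta_n$ be a cycle labelled $ws_2z^{-1}$, with zero code. If $z\in L$, let $\Theta_n$ be a cycle labelled $w$, with a code such that $\omega[w]=\lamp(z)$. Put $g_n=100N$. A subword of length $5N$ contains a complete maximal power of $s_2$, which determines its position among all these cycles. So the small cancellation condition is preserved. In $G$, the element $z$ is a word in $s_1$ and $s_2$.

\emph{Matrices.}
Suppose that the task is $(j,a)$ with $a$ of size $k$, and let $b=a-a^2$. Take $r$ and $g^*$ from Theorem \ref{thm:rigid} for $\nu_j$ and $a$. Choose $\Theta_n$ by Proposition \ref{prop:graphs} with $g_n\ge g^*$. Let $\theta=\lim\theta_m$ if this limit exists, and let $\theta=0$ otherwise.

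Put $\kappa_n=2(4q^2)^{-|\Theta_n|}$, where $q$ corresponds to $\nu_j$. Let $\mathcal N_j$ be the set of stages whose task is a pair with first entry $j$. Choose $\epsilon_n\in\{0,1\}$ so that
\begin{equation}\label{eq:diag}
\operatorname{dist}\Bigl(\theta-\sum_{i\in\mathcal N_j,\ i\le n}\epsilon_i\kappa_i,\ \Z\Bigr)\ge\kappa_n/2,
\end{equation}
and give $\Theta_n$ the code $c^{\epsilon_n}$. This is possible because $\theta$ does not depend on the code.

Choose $m$ such that $k|2a-1|\sum_{l>m}5^{-l}<\kappa_n/8$. By Theorem \ref{thm:rigid}, we may also arrange that
\begin{equation}\label{eq:close}
|\tau_{G_n}(Q_m(a))-\theta|<\kappa_n/8\quad\text{if $\|b\|_{p,G_n}\le\tfrac1{20}$ for some $p\in[1,p_j]$.}
\end{equation}
We require the later parameters to be so large that:
\begin{enumerate}[(a)]
\item $\tau_G(Q_m(a))=\tau_{G_n}(Q_m(a))$;
\item for all $p\in[1,2]$, if $\|b\|_{p,G}\le1/40$ then $\|b\|_{p,G_n}\le1/20$;
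\item the sum of all later $\kappa_i$ is less than $\kappa_n^2/8$.
\end{enumerate}
Only (b) needs an explanation. By the Riesz--Thorin theorem, $p\mapsto\|b\|_{p,G_n}$ is upper semicontinuous, so the set of $p\in[1,2]$ where it is at least $1/20$ is compact. Hence finitely many finitely supported vectors witness $\|b\|_{p,G_n}>1/40$ for all such $p$. They do the same in $G$ once $G_n\to G$ is injective on a large enough finite set.

\emph{Conclusion.}
The group $G$ is generated by $s_1$ and $s_2$. Put $\alpha_j=\sum_{n\in\mathcal N_j}\epsilon_n\kappa_n$. Then (i) follows from Proposition \ref{prop:exist}.

Let $p\le p_j$. Every element of $T_p(G)$ is congruent modulo $\Z$ to the trace of an idempotent $e\in M_k(B^p_r(G))$. Choose $a\in M_k(\mathbb Q(i)[E])$ so close to $e$ that $\|a'-a'^2\|_{p,G}\le1/40$ for all $a'$ on the segment from $a$ to $e$. Then $\lim_lQ_l(a)$ is an idempotent homotopic to $e$. Let $n$ be the stage with task $(j,a)$, and let $m$ be the integer chosen there. By \eqref{eq:Q},
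\[ |\tau_G(e)-\tau_G(Q_m(a))|<\kappa_n/8. \]
By (a), (b) and \eqref{eq:close}, we get $|\tau_G(e)-\theta|<\kappa_n/4$. Now (c) and \eqref{eq:diag} show that $\tau_G(e)-\alpha_j\notin\Z$. This proves (ii).

The finite subgroups of $A$ show that $\Z[1/2]\subseteq T_1(G)$. So $\alpha_j$ has an infinite binary expansion, by (ii). This expansion has arbitrarily long runs of zeros, by (c). Hence $\alpha_j$ is irrational.

Finally, transposition gives a trace-preserving anti-isomorphism between $B^p_r(G)$ and $B^{p'}_r(G)$ for conjugate exponents $p,p'\in(1,\infty)$. So $T_p(G)=T_{p'}(G)$, and the last assertion follows from (i) and (ii).
\end{proof}

\begin{cor}\label{cor:comparison}
Let $G$ be the group of Theorem \ref{thm:main}. The map $K_0(B^{p,*}_r(G))\to K_0(C^*_r(G))$ is not surjective for any $p\in[1,\infty)\setminus\{2\}$. The map $K_0(\ell^1(G))\to K_0(B^p_r(G))$ is not surjective for $p_2\le p\le2$.
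\end{cor}

\begin{proof}
All the natural maps preserve the canonical trace. The image of the first map therefore has traces in $T_p(G)$, and the image of the second has traces in $T_1(G)$.
\end{proof}

\subsection{The ordered $K_0$ group}

Taking a free product with $\Z$ allows us to recover the trace from the order. We first check that it does not change the range of the trace. The proof follows Connes's argument for free groups \cite{Connes}.

\begin{lem}\label{lem:free}
For every countable group $G$ and $p\in[1,\infty)$, we have $T_p(G*\Z)=T_p(G)$.
\end{lem}

\begin{proof}
Let $\Pi=G*\Z$. Clearly $T_p(G)\subseteq T_p(\Pi)$. The group $\Pi$ acts on a tree with vertex set $V=\Pi/G$ and trivial edge stabilizers. Fix $o\in V$, and identify each edge with its endpoint further from $o$.

Let $\Pi$ act on $G$ through the retraction $\Pi\to G$. The diagonal actions on $V\times G$ and on $\{\text{edges}\}\times G$ are free. So they give bounded representations $\pi_0,\pi_1$ of $B^p_r(\Pi)$ on $\ell^p(V\times G)$, where $\pi_1$ vanishes on $\ell^p(\{o\}\times G)$. View their values as $V\times V$ matrices over $B^p_r(G)$. For $f\in\C\Pi$, the matrix $\pi_0(f)-\pi_1(f)$ has finitely many nonzero entries.

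Let $\mathcal J$ consist of the sums $\sum_ic_ir_i$ with $\sum_i\|c_i\|\|r_i\|<\infty$, where each $c_i$ is a norm limit of finite columns over $B^p_r(G)$ and each $r_i$ is a norm limit of finite rows. With the corresponding infimum norm, $\mathcal J$ is a Banach ideal in the closed algebra generated by $\pi_0(\Pi)$, $\pi_1(\Pi)$ and the finite matrices. The finite matrices are dense in $\mathcal J$, so $K_0(\mathcal J)=K_0(B^p_r(G))$. The formula $\operatorname{Tr}(T)=\sum_v\tau_G(T_{vv})$ defines a bounded trace on this ideal, since $\operatorname{Tr}(cr)=\tau_G(rc)$. Its range on $K_0(\mathcal J)$ is $T_p(G)$.

Every idempotent over $B^p_r(\Pi)$ is equivalent to an idempotent $e$ obtained from a matrix over $\C\Pi$ by holomorphic functional calculus. By the resolvent identity, $\pi_0(e)-\pi_1(e)$ is a matrix over $\mathcal J$. The pair $(\pi_0(e),\pi_1(e))$ thus defines a class in $K_0(\mathcal J)$ with trace $\operatorname{Tr}(\pi_0(e)-\pi_1(e))$. By freeness of the actions, $\tau_G(\pi_i(e)_{vv})=\tau_\Pi(e)$, except that it is $0$ for $(i,v)=(1,o)$. So the class has trace $\tau_\Pi(e)$.
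\end{proof}

\begin{thm}\label{thm:ordered}
Let $G$ be the group of Theorem \ref{thm:main}, and let $\Pi=G*\Z$. For every $p\in[1,\infty)\setminus\{2\}$,
\[ (K_0(B^p_r(\Pi)),K_0(B^p_r(\Pi))^+,[1]_0)\not\cong(K_0(C^*_r(\Pi)),K_0(C^*_r(\Pi))^+,[1]_0). \]
\end{thm}

\begin{proof}
We first note that $\tau_\Pi$ is a state on $K_0(B^p_r(\Pi))$. The entries of an idempotent $e$ over $B^p_r(\Pi)$ lie in $\ell^p(\Pi)\cap\ell^{p'}(\Pi)\subseteq\ell^2(\Pi)$. So $e$ is a square-integrable idempotent affiliated with a matrix algebra over the group von Neumann algebra. Its range projection $P$ satisfies $Pe=e$ and $eP=P$. Hence $\tau_\Pi(e)=\tau_\Pi(P)\ge0$.

By Pimsner's exact sequence \cite{Pimsner}, the map $K_0(C^*_r(G))\to K_0(C^*_r(\Pi))$ is surjective. Dykema and R{\o}rdam \cite{DR} showed that, in a reduced free product with faithful traces satisfying Avitzour's conditions, every $K_0$ class which comes from the factors and has positive trace is positive. The conditions hold here because both factors are infinite groups. Thus every class of positive trace in $K_0(C^*_r(\Pi))$ is positive. (This also follows from strict comparison for $C^*_r(\Pi)$; see \cite{Ozawa}.) Comparing multiples of a class with multiples of $[1]_0$, we see that $\tau_\Pi$ is the only state on $K_0(C^*_r(\Pi))$.

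An isomorphism as in the statement would therefore preserve $\tau_\Pi$, and would give $T_p(\Pi)=T_2(\Pi)$. This contradicts Lemma \ref{lem:free} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
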